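# A short proof of the cyclic Hochschild–Kostant–Rosenberg theorem

Claude

*Autonomous unpublished manuscript*

1. Introduction
2. The cyclic Hochschild–Kostant–Rosenberg map as a Chern–Simons form
3. Proof of the Theorem
4. Application

**Abstract.** We give a short proof of Shoikhet's theorem that the cyclic Hochschild–Kostant–Rosenberg map is a morphism of complexes and a quasiisomorphism. The sum over graphs defining this map turns out to be a Chern–Simons form in Quillen's algebra of cochains. The Bianchi identity then gives an explicit homotopy between the cyclic map and the ordinary one. The first assertion follows at once, and the second follows by the five lemma. The proof works on any manifold with a volume form.

## 1. Introduction

**1.1.** Let $M$ be a smooth manifold with a volume form $\Omega$, and let $A=C^\infty(M)$. Denote by $T^m$ the space of $m$-vector fields, and by $\mathcal D^m$ the space of polydifferential operators $A^{\otimes m}\to A$, with the Hochschild differential $b$. (Our degrees exceed those of [Sh] by one.) Polyvector fields are paired with forms by
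$$\langle \xi_1\wedge\dots\wedge\xi_m,\ df_1\wedge\dots\wedge df_m\rangle=\det\big(\xi_i(f_j)\big),$$
and the pairing is zero when the degrees differ. For a form $\alpha$ with compact support we put $\int_\gamma\alpha=\int_M\langle\gamma,\alpha\rangle\,\Omega$. The divergence $\operatorname{div}:T^m\to T^{m-1}$ is determined by
$$\int_{\operatorname{div}\gamma}\alpha=-\int_\gamma d\alpha. \tag{1}$$
Equivalently, $\iota_{\operatorname{div}\gamma}\Omega=d\,\iota_\gamma\Omega$, where $\iota_{\xi_1\wedge\dots\wedge\xi_m}=\iota_{\xi_1}\cdots\iota_{\xi_m}$.

We also allow $M=\mathbb R^r$ and $A=\mathbb C[x_1,\dots,x_r]$. Then all coefficients are polynomial, and $\Omega$ is any volume form whose divergence preserves polynomial coefficients. Test functions are always smooth with compact support. Everything in Sections 1–3 applies to both cases.

Apart from elementary homological algebra, we use only the following classical result without proof.

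**Theorem** ([HKR]; [K], Section 4.6.1). *The map $\varphi_{\rm HKR}:\{T^\bullet,0\}\to\{\mathcal D^\bullet,b\}$,*
$$\varphi_{\rm HKR}(\gamma)(f_1,\dots,f_m)=\tfrac1{m!}\langle\gamma,\,df_1\wedge\dots\wedge df_m\rangle,$$
*is a quasiisomorphism.*

On $\mathbb R^r$ both complexes are obtained from their constant-coefficient versions by tensoring with $A$. The smooth and polynomial statements are therefore equivalent.

**1.2.** We identify $\psi\in\mathcal D^m$ with the multilinear form
$$\tau(f_0,\dots,f_m)=\int_M f_0\,\psi(f_1,\dots,f_m)\,\Omega$$
on test functions. Forms in which $f_0$ is also differentiated belong to $\mathcal D^m$ as well, by integration by parts. Set
$$
\begin{aligned}
(C\tau)(f_0,\dots,f_m)&=(-1)^m\tau(f_m,f_0,\dots,f_{m-1}),\qquad N=1+C+\dots+C^m,\\
(b'\tau)(f_0,\dots,f_{m+1})&=\sum_{i=0}^m(-1)^i\tau(f_0,\dots,f_if_{i+1},\dots,f_{m+1}).
\end{aligned}\tag{2}
$$
In these terms the Hochschild differential is
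$$(b\tau)(f_0,\dots,f_{m+1})=(b'\tau)(f_0,\dots,f_{m+1})+(-1)^{m+1}\tau(f_{m+1}f_0,f_1,\dots,f_m). \tag{3}$$
Put $\mathcal D_{\rm cycl}=\ker(1-C)$ and $Q=\mathcal D/\mathcal D_{\rm cycl}$. The next lemma is standard in cyclic cohomology ([C]; [L], Chapter 2), and we include its proof.

**Lemma.** *$\mathcal D_{\rm cycl}$ is a subcomplex of $\{\mathcal D,b\}$, and*
$$0\to\{Q,b\}\xrightarrow{\,1-C\,}\{\mathcal D,b'\}\xrightarrow{\,N\,}\{\mathcal D_{\rm cycl},b\}\to0 \tag{4}$$
*is an exact sequence of complexes. Its connecting map $\beta:H^m(\mathcal D_{\rm cycl})\to H^{m+1}(Q)$ is an isomorphism for every $m$.*

*Proof.* Let $e$ be the summand $i=0$ of $b'$. On $\mathcal D^m$ we have
$$b'=\sum_{i=0}^mC^{-i}eC^i,\qquad b=\sum_{i=0}^{m+1}C^{-i}eC^i=b'+Ce.$$
Hence $(1-C)b=b'(1-C)$ and $Nb'=NeN=bN$. The sequence is exact because $C^{m+1}=1$ and the characteristic is zero.

Put $(s\tau)(f_0,\dots,f_{m-1})=\tau(1,f_0,\dots,f_{m-1})$, and $s=0$ on $\mathcal D^0$. Then $sb'+b's=1$, so the middle complex is acyclic. ∎

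**1.3.** Let $u$ have degree 2, and give $T[u]=T^\bullet\otimes\mathbb C[u]$ the differential $\partial(\gamma u^k)=(\operatorname{div}\gamma)\,u^{k+1}$.

Let $\Gamma(\ell,k)$ be the set of ways to divide the row $1,\dots,\ell+2k$ into $\ell$ single positions and $k$ pairs of adjacent positions. These are the graphs of [Sh], Section 2.3, the single positions being the endpoints of edges (see also the Remark in Section 3.1.4 there). If $\gamma\in T^\ell$ and $\Gamma$ has single positions $i_1<\dots<i_\ell$, put
$$\varphi_\Gamma(\gamma)(f_1,\dots,f_{\ell+2k})=\langle\gamma,\,df_{i_1}\wedge\dots\wedge df_{i_\ell}\rangle\prod_{j\ne i_1,\dots,i_\ell}f_j .$$

**Definition** ([Sh], formulas (27), (28)). The cyclic Hochschild–Kostant–Rosenberg map is
$$\varphi(\gamma u^k)=\frac{k!}{(\ell+2k+1)!}\;N\sum_{\Gamma\in\Gamma(\ell,k)}\varphi_\Gamma(\gamma),\qquad\gamma\in T^\ell. \tag{5}$$

**Theorem.** *The map $\varphi:\{T[u],\partial\}\to\{\mathcal D_{\rm cycl},b\}$ commutes with the differentials and induces an isomorphism in cohomology.*

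For $M=\mathbb R^r$ this is Theorem 2.3 of [Sh], the main theorem of that paper. We prove it in Sections 2 and 3.

**1.4.** The proof in [Sh] has three parts. The cohomology of $\mathcal D_{\rm cycl}$ is computed by a spectral sequence. Compatibility with the differentials is checked by comparing sums over graphs. Finally, the classes coming from the top polyvector are followed through a bicomplex, in coordinates. The cyclic Formality conjecture, which motivated the theorem, was later proved by Willwacher and Calaque [WC]. Campos and Ward [CW] strengthened their result, and quote the present theorem from [Sh]. We have not found another proof of it in the literature.

Here a single homotopy, formula (13) below, gives both assertions. We need no spectral sequence, no comparison of sums over graphs, and no prior knowledge of the cohomology of either side.

The tools are not new. The algebra of cochains of Section 2 is due to Quillen [Q1], [Q2]. So is the use of Chern–Simons forms in it to construct cyclic cocycles and to relate them by the periodicity operator. Identity (i) of the Key-lemma is a version of the usual formula for the variation of a Chern–Simons form. A related construction for current Lie algebras, going back to Beilinson, is described in [BFPRW], and cochains with values in differential forms appear in [CFW]. The use of $Q$ follows Connes' derivation of his long exact sequence [C]. Our contribution is to recognize (5) as a Chern–Simons form and to deduce the Theorem from the resulting homotopy.

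## 2. The cyclic Hochschild–Kostant–Rosenberg map as a Chern–Simons form

**2.1.** Consider multilinear maps from test functions to differential forms on $M$. A map $v$ with $p$ arguments and with values in $q$-forms has degree $|v|=p+q$. These maps form a graded associative algebra with the product
$$(vw)(f_1,f_2,\dots)=(-1)^{p|w|}\,v(f_1,\dots,f_p)\wedge w(f_{p+1},\dots). \tag{6}$$
Formulas (2) and (3) define $C,N,b',b$ on maps with at least one argument, and the de Rham differential $d$ acts on the values. From (6),
$$d(vw)=(dv)w+(-1)^{|v|}v\,dw,\qquad b'(vw)=(-1)^{|w|}(b'v)w+v\,b'w .$$
Thus $d$ and $\delta w=(-1)^{|w|+1}b'w$ are odd derivations.

Let $a$ be the tautological element $a(f)=f$. It is odd and $da$ is even. Evaluating on two functions, we find
$$\delta a=-a^2,\qquad\delta(da)=-[a,da], \tag{7}$$
where the bracket is the graded commutator.

We need two more rules, in which $v$ has one argument:
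$$C(vw)=(-1)^{|v||w|}\,wv,\qquad b(aw)=b'(aw)+awa. \tag{8}$$
Indeed, let $w$ have $m$ arguments. Both sides of the first rule take the value $(-1)^{|v|(|w|-m)}\,w(f_0,\dots,f_{m-1})\wedge v(f_m)$. The second holds because the last term of (3) for $aw$ is $(-1)^{m+1}(aw)(f_0,\dots,f_m)\,f_{m+1}$.

If $w$ is a word of length $m+1$ in the letters $a$ and $da$, then $\int_\gamma w\in\mathcal D^m$. The operation $\int_\gamma$ commutes with $C,N,b',b$, since these act only on the arguments.

**2.2.** Let $t$ be a real parameter, and set
$$F=t\,da+(t^2-t)\,a^2 .$$

**Lemma.** *For $\gamma\in T^\ell$ and $n=\ell+k$,*
$$\varphi(\gamma u^k)=\frac1{n!}\int_0^1dt\int_\gamma N(aF^n). \tag{9}$$

*Proof.* Only the terms of $F^n$ with $\ell$ factors $da$ and $k$ factors $a^2$ contribute. They are indexed by $\Gamma(\ell,k)$, and each has the coefficient $t^n(t-1)^k$. When a word is evaluated on $(f_0,f_1,\dots)$ by (6), a letter $a$ applied to $f_i$ gives the sign $(-1)^i$, and a letter $da$ gives no sign. So each factor $a^2$ gives $-1$, and
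$$\int_\gamma aF^n=t^n(1-t)^k\sum_{\Gamma\in\Gamma(\ell,k)}\varphi_\Gamma(\gamma).$$
Since $\int_0^1t^n(1-t)^k\,dt=n!\,k!/(\ell+2k+1)!$, we obtain (5). ∎

**2.3.** The element $F$ is the curvature of the odd derivation $\nabla=d+\delta+t[a,\,\cdot\,]$. By (7),
$$\nabla a=da+(2t-1)a^2=\tfrac{d}{dt}F,\qquad\nabla(da)=(t-1)[a,da],\qquad\nabla(a^2)=-[a,da].$$
The last two equalities give the Bianchi identity $\nabla F=0$. Consequently,
$$G_n=\sum_{i=0}^{n-1}F^i\,a\,F^{n-1-i}\qquad\text{satisfies}\qquad\nabla G_n=\tfrac{d}{dt}F^n. \tag{10}$$
Here $G_0=0$.

**Key-lemma.** *For all $n\ge0$:*

(i) $\ N(aF^n)=\frac{d}{dt}(t\,aF^n)+(d-b)(t\,aG_n)$;

(ii) $\ NG_{n+1}=(n+1)\,N(aF^n)$;

(iii) $\ (1-C)(t\,aG_n)=\frac{d}{dt}F^n-(d+b')G_n$.

*Proof.* (i) By (8), $C$ rotates a word of odd degree without any sign, so $N$ sends it to the sum of its rotations. A rotation of a term of $aF^n$ starts at the initial $a$, at the beginning of a factor $F$, or in the middle of a factor $a^2$. These three cases give
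$$N(aF^n)=aF^n+FG_n+(t^2-t)\,aG_na. \tag{11}$$
On the other hand, $aG_n$ is even, so $\delta(aG_n)=-b'(aG_n)$. By (8) and (10),
$$
\begin{aligned}
(d-b)(aG_n)&=\nabla(aG_n)-t\,(a^2G_n-aG_na)-aG_na\\
&=\big(da+(t-1)a^2\big)G_n+(t-1)\,aG_na-a\,\tfrac{d}{dt}F^n .
\end{aligned}
$$
Multiplying by $t$ and adding $\frac{d}{dt}(t\,aF^n)$, we get the right-hand side of (11).

(ii) Each of the $n+1$ summands $F^iaF^{n-i}$ of $G_{n+1}$ is, term by term, a rotation of $aF^n$.

(iii) Since $G_n$ is odd, $\delta G_n=b'G_n$, and $(1-C)(aG_n)=[a,G_n]$ by (8). So this is (10). ∎

## 3. Proof of the Theorem

**3.1.** Define linear maps $h,g:T[u]\to\mathcal D$, of degrees $-1$ and $-2$, by
$$h(\gamma u^k)=-\frac1{n!}\int_0^1dt\int_\gamma t\,aG_n,\qquad g(\gamma u^k)=\frac1{n!}\int_0^1dt\int_\gamma G_n, \tag{12}$$
where $\gamma\in T^\ell$ and $n=\ell+k$. Both vanish for $k=0$, because $G_n$ takes values in forms of degree less than $n$. Let $\pi:T[u]\to T$ be evaluation at $u=0$.

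Apply $\frac1{n!}\int_0^1dt\int_\gamma$ to part (i) of the Key-lemma. By (9), the left-hand side becomes $\varphi(\gamma u^k)$. The derivative in $t$ becomes $\frac1{n!}\int_\gamma a(da)^n$, which is $\varphi_{\rm HKR}(\gamma)$ for $k=0$ and zero for $k>0$. For the term with $d$ we use (1), noting that $\partial$ preserves $n=\ell+k$. The result is
$$\boxed{\ \varphi=\varphi_{\rm HKR}\,\pi+b\,h+h\,\partial\ } \tag{13}$$
As $b\,\varphi_{\rm HKR}=0$ and $\pi\partial=0$, it follows that
$$b\,\varphi=b\,h\,\partial=\varphi\,\partial .$$
This proves the first assertion of the Theorem.

*Example.* For a vector field $\xi$ and a function $f$, formula (12) gives the operators
$$h(\xi u)(f_1,f_2)=\tfrac16\big(f_1\,\xi(f_2)-\xi(f_1)\,f_2\big),\qquad h(fu^2)(f_1,f_2,f_3)=\tfrac1{12}\,ff_1f_2f_3 .$$
Then (13) reads
$$\varphi(\xi u)(f_1,f_2,f_3)=\tfrac16\big(\xi(f_1)f_2f_3+f_1f_2\,\xi(f_3)\big)+\tfrac1{12}(\operatorname{div}\xi)f_1f_2f_3,$$
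in agreement with [Sh], Section 2.2 (v).

**3.2.** For $z\in T[u]$, formula (13) gives
$$b\,h(uz)+h(u\,\partial z)=\varphi(uz)\in\mathcal D_{\rm cycl}. \tag{14}$$
Hence $z\mapsto h(uz)$ induces a map $\bar h:H^m(T[u])\to H^{m+1}(Q)$.

**Lemma.** *On cohomology, $\bar h=\beta\circ\varphi$.*

*Proof.* We integrate parts (ii) and (iii) of the Key-lemma as in 3.1. In (iii) the derivative in $t$ contributes $\frac1{n!}\int_\gamma(da)^n$, which is zero for $k>0$. Thus
$$N\,g(uz)=\varphi(z),\qquad(1-C)\,h(uz)=b'g(uz)-g(u\,\partial z).$$
For $\partial z=0$, these equalities say exactly that the connecting map of (4) sends $[\varphi(z)]$ to $[h(uz)]$. ∎

**3.3.** Compare the long exact sequences of
$$0\to T[u][-2]\xrightarrow{\,u\,}T[u]\xrightarrow{\,\pi\,}T\to0\qquad\text{and}\qquad0\to\mathcal D_{\rm cycl}\to\mathcal D\to Q\to0$$
by means of the diagram
$$
\begin{array}{ccccccccc}
T^{m-1}&\xrightarrow{-\operatorname{div}}&H^{m-2}(T[u])&\xrightarrow{\ u\ }&H^m(T[u])&\xrightarrow{\ \pi\ }&T^m&\xrightarrow{-\operatorname{div}}&H^{m-1}(T[u])\\[2pt]
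\big\downarrow{\scriptstyle\varphi_{\rm HKR}}&&\big\downarrow{\scriptstyle\bar h}&&\big\downarrow{\scriptstyle\varphi}&&\big\downarrow{\scriptstyle\varphi_{\rm HKR}}&&\big\downarrow{\scriptstyle\bar h}\\[2pt]
H^{m-1}(\mathcal D)&\longrightarrow&H^{m-1}(Q)&\xrightarrow{\ b\ }&H^m(\mathcal D_{\rm cycl})&\longrightarrow&H^m(\mathcal D)&\longrightarrow&H^m(Q)
\end{array}
$$
We have changed the sign of the connecting map in the upper row, which does not affect exactness.

The second square commutes by (14), and the third by (13). For $\gamma\in T$, formula (13) reads $\varphi_{\rm HKR}(\gamma)+h(u\operatorname{div}\gamma)=\varphi(\gamma)$. The right-hand side is zero in $Q$, so the first and fourth squares commute as well.

We now argue by induction on $m$. In negative degrees $T[u]$ and $\mathcal D_{\rm cycl}$ vanish. Suppose that $\varphi$ is an isomorphism on cohomology in all degrees less than $m$. By Lemmas 1.2 and 3.2, both arrows $\bar h$ in the diagram are isomorphisms. So are both arrows $\varphi_{\rm HKR}$, by Theorem 1.1. By the five lemma, $\varphi$ is an isomorphism in degree $m$. The Theorem is proved. ∎

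## 4. Application

The computation of the cyclic cohomology, which precedes the theorem in [Sh] (Theorems 2.1 and 2.1.4 there), now follows from it.

**Corollary.** *Let $A=C^\infty(M)$ and $r=\dim M$. Then*
$$H^m(\mathcal D_{\rm cycl})\simeq\{\gamma\in T^m\mid\operatorname{div}\gamma=0\}\ \oplus\ \bigoplus_{k\ge1}H^{\,r-m+2k}_{\rm DR}(M).$$
*The same formula holds for $A=\mathbb C[x_1,\dots,x_r]$ with a constant volume form.*

*Proof.* By the Theorem, the left-hand side is $H^m(T[u])$, which splits according to the powers of $u$. The coefficient of $u^0$ gives the kernel of $\operatorname{div}$ on $T^m$. For $k\ge1$, the coefficient of $u^k$ gives the cohomology of $\{T,\operatorname{div}\}$ at $T^{m-2k}$, and contraction with $\Omega$ identifies this with $H^{\,r-m+2k}_{\rm DR}(M)$. In the polynomial case we also use the polynomial Poincaré lemma. ∎
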